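# Magnetically Stabilized Order beyond the XXZ Truncation: Equation of state and nematic correlations of spin-one bosons in one-dimensional optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the field-driven transitions out of the magnetization plateaus of spin-one bosons on a chain, keeping all on-site spin states and a small but fixed exchange coupling. For every filling $N\ge2$ and every plateau below saturation, we prove that the ground-state energy just above the critical field is that of free fermions plus a correction fixed by the exact two-magnon scattering length. We also prove that the nematic correlation function converges to the density matrix of the impenetrable Bose gas. At magnon density $\rho$ it decays as $|x|^{-1/2}$, with an explicit amplitude, throughout $\rho^{-1}\ll|x|\ll\rho^{-7/6}$. For two atoms per site, where the leading-order XXZ model gives a jump, we show that the transition is continuous and obtain the limiting magnetization curve in closed form.

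## I. Introduction

When a Zeeman field closes the gap of a one-dimensional magnet, magnons enter the ground state as a dilute gas. Slow particles on a line reflect almost perfectly from one another, so this gas is strongly correlated however weak the microscopic repulsion is. One expects the thermodynamics of free fermions, together with algebraic order transverse to the field.

For Mott states of spin-one bosons the magnons carry spin two and the transverse order is nematic. Zhou, Snoek, Wiemer and Affleck [1] kept two spin states per site and obtained a ferromagnetic XXZ model at first order in the exchange. Zhai and Zhou [2] treated that model in one dimension by a continuum approximation and bosonization. They found a square-root onset of the magnetization, a correction to it, and a nematic decay exponent tending to $1/2$.

For general gapped chains, the square-root law goes back to Tsvelik and Affleck [3]. Sachdev, Senthil and Shankar [4] described the critical correlations by impenetrable bosons. Okunishi, Hieida and Akutsu [5] and Lou *et al.* [6] related the first correction to two-magnon scattering, and Affleck and collaborators [7] did the same for the Luttinger parameter. These works take the dilute-gas description as their starting point.

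The closest proofs concern simpler systems. Agerskov, Reuvers and Solovej [8] established the scattering-length correction to the energy of continuum bosons with a repulsive pair potential. Bonetto and Mastropietro [9] controlled the fermion two-point function near the critical point of a weakly interacting fermion chain. Neither result applies here. The plateau state is entangled, and the magnons have many-body interactions of both signs that are comparable to their bandwidth. Moreover, the nematic operator contains a Jordan–Wigner string.

In this article we derive the energy correction and the nematic scaling function from the untruncated Mott Hamiltonian, without using integrability or bosonization. This proves the predictions of Refs. [4, 6] for these two quantities in the present model, and corrects the subleading coefficient of Ref. [2]. For two atoms per site it also gives an equation of state that no nearest-neighbor XXZ model reproduces.

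In Sec. II we state the results and replace the truncation by two-sided energy bounds. In Sec. III we prove stability of the magnon gas and solve the two-magnon problem. In Sec. IV we derive the equation of state, and in Sec. V the nematic correlations. Section VI contains our conclusions.

## II. The effective theory close to critical fields: a dressed pseudo-spin chain

With $N\ge 2$ atoms per site and energies in units of the spin gap $E_s$, the Mott Hamiltonian of Refs. [1, 2] is

$$H=\sum_x(\mathbf S_x^2-hS^z_x)-\lambda\sum_x Q_{\alpha\beta}(x)Q_{\beta\alpha}(x+1),\qquad Q_{\alpha\beta}=\psi^\dagger_\alpha\psi_\beta-\tfrac N3\delta_{\alpha\beta},\tag{1}$$

where $\lambda=2J_{ex}/E_s$. Planar nematic order is measured by

$$q=\psi_+^\dagger\psi_-=-\tfrac12[Q_{11}-Q_{22}+i(Q_{12}+Q_{21})].$$

A ground state will mean any translation-invariant state of the infinite chain that minimizes the energy per site.

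Fix a nonnegative $S\in\{N-2,N-4,\dots\}$. At $h_0=2S+3$ the on-site levels $|{\downarrow}\rangle=|S,S\rangle$ and $|{\uparrow}\rangle=|S+2,S+2\rangle$ cross. We call a site *empty* in the first state, a *magnon* in the second, and a *defect* in any other spin state. The singlet–nematic transition is the case $S=0$. Define

$$\tau=\frac{(N-S)(N+S+3)(S+1)(S+2)}{(2S+3)(2S+5)},\qquad \Delta=\frac1\tau\Big[1+\frac{3(2N+3)^2}{(2S+3)^2(2S+7)^2}\Big].\tag{2}$$

**Main result.** There is $\lambda_0(N)>0$ such that the following holds for each fixed $0<\lambda<\lambda_0$. The plateau with magnetization $M=S$ per site ends at a field $h_c$. Let $\varepsilon(k)=k^2/2m+O(k^4)$ be the exact magnon dispersion at $h_c$, and let $a$ be the exact two-magnon scattering length. For $h>h_c$ define the Fermi momentum $\kappa$ by

$$\varepsilon(\kappa)=\mu\equiv2(h-h_c),\qquad\text{so that}\quad \kappa\simeq2\sqrt{m(h-h_c)}.\tag{3}$$

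As $h\downarrow h_c$, the ground-state energy per site, measured from that of the plateau state, is

$$\Omega(h)=-\frac{\kappa^3}{3\pi m}+\frac{a\,\kappa^4}{3\pi^2m}+o(\kappa^4).\tag{4}$$

There is a constant $Z>0$ such that every ground state satisfies, for each $n$ and uniformly in $x\neq0$,

$$\langle q_xq_0^\dagger\rangle=\frac{Z\kappa}{\pi}\Big[G(\kappa|x|)+O\big(\kappa^{1/8}(1+\kappa|x|)^{1/4}\big)\Big]+O(|x|^{-n}).\tag{5}$$

Here $G$ is Lenard's density matrix of impenetrable bosons, normalized to $G(0)=1$.

It is known [10, 11] that $G(s)\sim G_\infty s^{-1/2}$ as $s\to\infty$, where $G_\infty=\pi e^{1/2}2^{-1/3}A^{-6}$ and $A$ is Glaisher's constant. Equation (5) therefore gives

$$\langle q_xq_0^\dagger\rangle=\frac{ZG_\infty}{\pi}\sqrt{\frac{\kappa}{|x|}}\,\big(1+o(1)\big),\qquad \kappa^{-1}\ll|x|\ll\kappa^{-7/6}.\tag{6}$$

The constants obey $1/2m=\lambda\tau+O(\lambda^2)$, $Z=\tau+O(\lambda)$, and

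$$a=-\frac{\Delta}{1-\Delta}+O(\lambda)\quad(N\ge3),\qquad a=-\frac{18}{5\lambda}+O(1)\quad(N=2).\tag{7}$$

For $N=2$ we also obtain the whole magnetization step. Put $h=3-\frac43\lambda+\lambda^2\theta$. Then

$$\lim_{\lambda\to0}M=\frac{\sqrt{133+243\,\theta}-5}{9},\qquad -\frac49\le\theta\le\frac{44}{27}.\tag{8}$$

**Dressing.** A *local sum* is a translation-invariant expression $X=\sum_BX_B$, where $X_B$ acts on an interval $B$ and $\sum_{B\ni0}|B|^n\|X_B\|<\infty$ for every $n$. The notation $X=O(\lambda^j)$ refers to these norms. For a translation-invariant state $\omega$ we write $\omega(X)$ for the expectation per site.

An operator on $B$ has *order $j$* if it annihilates all defect-free configurations with fewer than $j$ magnons. Appendix C shows that a local sum with this property, for $j\le3$, can be regrouped so that each of its terms has order $j$.

We use two published results.

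1. Take a sum of commuting on-site projectors with a unique ground state on a ring, and add a finite-range perturbation of small strength $\lambda$. Up to a shift, the spectrum lies in the intervals $[k(1-C\lambda)-\delta,\,k(1+C\lambda)+\delta]$, where $k$ runs over the unperturbed levels. The constant $C$ is independent of the length, and $\delta\to0$ as the length grows [12].

2. Define the quasi-adiabatic unitary by $U(0)=1$ and $\partial_\lambda U=\big(\int F(t)e^{iHt}\,\partial_\lambda H\,e^{-iHt}dt\big)U$. Here $F$ is odd and rapidly decreasing, with Fourier transform $-1/E$ for $|E|\ge\frac12$. Then $U$ transports the spectral subspace of any band that stays separated by a gap $\frac12$. Conjugation by $U$ preserves locality up to rapidly decreasing tails, smoothly in $\lambda$ and uniformly in the length, and it has a thermodynamic limit [12, 13].

Let $H_0$ be the on-site part of Eq. (1) at $h_0$, measured from $|{\downarrow}\rangle$, and let $\lambda H_1$ be the exchange term. The state $|S',S_z\rangle$ has energy

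$$(S'-S)(S'-S-2)+h_0(S'-S_z),\tag{9}$$

so every defect costs at least $3$. At the field $h_0-1$ the on-site energies are nonnegative integers, and only $|{\downarrow}\rangle$ has energy zero. The first result applies at that field.

Consider the sectors $\sum_x(S^z_x-S)=2j$ with $j=0,1,2$. In each of them, the band that grows out of the defect-free states remains isolated. The field shifts each sector rigidly, and $U$ does not depend on it. Hence the same $U$ transports all three bands. It follows that $\tilde H=U^\dagger HU$ *creates no defects from a defect-free state with at most two magnons.*

Since $H_0$ has integer levels, the first-order part of $U$ is the usual Schrieffer–Wolff generator. Thus $\tilde H$ couples defect-free states to the others only at $O(\lambda^2)$. Let $P$ project on defect-free states and let $n_x$ count magnons. Up to a constant,

$$P\tilde HP=2(h_0-h)\sum_xn_x+\lambda PH_1P-\lambda^2PH_1\frac{1-P}{H_0}H_1P+O(\lambda^3).\tag{10}$$

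We define $h_c$ as the field at which the zero-momentum magnon has zero energy. After subtracting the plateau energy, we write $P\tilde HP=H_+-\mu\sum_xn_x$.

**Removing the defects.** Let $P_B$ be the defect-free projector on $B$. The exchange terms of $\tilde H$ have an off-diagonal part $\sum_B(Y_B+Y_B^\dagger)=O(\lambda^2)$, with $P_BY_B=0$. By Appendix C we may take each $Y_B$ to have order three. The Cauchy–Schwarz inequality then gives

$$Y_B+Y_B^\dagger\ge-\|Y_B\|\big[(2+\lambda^{-1})(1-P_B)+\lambda\,\mathbf 1(n_B\ge3)\big],$$

where $n_B$ is the number of magnons in $B$.

Given a state $\tilde\omega$ with defect density $\rho_d$, let $\omega$ be the spin-$\frac12$ state obtained by resetting every defect to an empty site. The remaining blocks of the exchange terms have the same expectation in the two states, up to $O(\lambda)\rho_d$. A defect costs at least $2$ when $|h-h_0|\le1/(2N)$. Therefore

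$$\tilde\omega(\tilde H)\ge\omega(H_--\mu n)+\rho_d,\qquad H_-=H_+-\lambda\sum_B\|Y_B\|\,\mathbf 1(n_B\ge3).\tag{11}$$

Defect-free trial states give $\Omega\le\inf_\omega\omega(H_+-\mu n)$. The chains $H_\pm$ differ by $O(\lambda^3)$ and are *identical* in the one- and two-magnon sectors.

## III. Critical states as hardcore magnon gases

Let $s_{xy}$ be one minus the operator that swaps sites $x$ and $y$, and put $t=\lambda\tau$. Reflection symmetry makes the dispersion even, so $\varepsilon(k)=2\sum_{j\ge1}t_j(1-\cos jk)$. By Appendices A and C,

$$H_+=\sum_{x}\sum_{j\ge1}t_js_{x,x+j}+H_{\rm int},\qquad H_{\rm int}=2t(1-\Delta)\sum_xn_xn_{x+1}+O(\lambda^2).\tag{12}$$

Here $t_j-t\delta_{j1}$ is $O(\lambda^2)$ and rapidly decreasing, and every term of $H_{\rm int}$ has order two. In particular $\varepsilon'(k)=2t\sin k\,(1+O(\lambda))$.

**Stability.** Put $W_x=s_{x,x+1}+n_xn_{x+1}$. We claim that, for some $c=c(\lambda)>0$,

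$$H_\pm=c\sum_xW_x+\sum_BH_B,\qquad H_B\ge0.\tag{13}$$

Each $H_B$ conserves the magnon number. It annihilates the empty state and the uniform one-magnon state of $B$.

To see this, write a distant swap as a product of neighboring swaps, and use $\|(1-u_1\cdots u_j)\Psi\|\le\sum_i\|(1-u_i)\Psi\|$ for unitaries $u_i$. Both $s_{xy}$ and $n_xn_y$ are then bounded by $C|y-x|\sum_{x\le z<y}W_z$. Hence any Hermitian term $X_B$ that is a multiple of $s_{xy}$, or has order two, obeys

$$\pm X_B\le C|B|^3\|X_B\|\sum_{\{z,z+1\}\subset B}W_z.$$

Add this bound to each $O(\lambda^2)$ term and subtract it from the first-order part. For $N\ge3$ we have $\Delta<1$ (Appendix A), so Eq. (13) follows for small $\lambda$. For $N=2$ we have $\Delta=1$, and Eq. (13) is proved in Appendix B.

**Two magnons.** At zero total momentum, a two-magnon state is a function $\varphi(r)$ of the distance $r\ge1$, which we extend to an odd function. The Hamiltonian is $\mathsf t+\mathsf v$, where $\mathsf t$ has symbol $2\varepsilon(k)$ and $\mathsf v(r,r')$ decreases rapidly in $r+r'$. Equation (13) implies $\mathsf t+\mathsf v\ge c'\mathsf t$ with $c'>0$.

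Put $\varphi_0(r)=r$ and take inner products over $r\ge1$. The functional

$$\mathcal F(\chi)=\langle\chi,\mathsf t\chi\rangle+\langle\varphi_0+\chi,\mathsf v(\varphi_0+\chi)\rangle\tag{14}$$

then has a unique minimizer among odd $\chi$ with square-summable differences. Finitely supported functions are dense in this space.

For the minimizer put $\varphi=\varphi_0+\chi$, so that $\mathsf t\chi=-\mathsf v\varphi$ decreases rapidly. The operator $\mathsf t$ is minus the lattice Laplacian times a convolution whose symbol is smooth, positive, and equal to $1/m$ at $k=0$. Hence $\chi(r)$ tends rapidly to a constant $-a$. This is the usual definition of the scattering length, $\varphi(r)\simeq r-a$. Summation by parts gives

$$\min\mathcal F=\langle\varphi_0,\mathsf v\varphi\rangle=-\langle\varphi_0,\mathsf t\chi\rangle=a/m.\tag{15}$$

To evaluate $a$, use Eq. (12) and sum the zero-energy equation over the distances $1,\dots,r$. With $\delta_r=\varphi(r+1)-\varphi(r)$ one finds

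$$2t\,\delta_r=\varphi(1)\,g_r+\lambda^2(\mathsf A\delta)_r,\qquad g_r=\sum_{r'=1}^r(H_{\rm int}\mathbf 1)(r'),$$

where $\mathbf 1$ is the constant function. The operator $\mathsf A$ is bounded, uniformly in $\lambda$, in the norm $|\delta_\infty|+\sum_r|\delta_r-\delta_\infty|$.

The limit $g=g_\infty$ is the coefficient of $\rho^2$ in the energy of the product state $\bigotimes_x(\sqrt{1-\rho}\,|{\downarrow}\rangle+\sqrt\rho\,|{\uparrow}\rangle)$. Also $\sum_r|g_r-g|=O(\lambda^2)$. We solve by a Neumann series, impose $\delta_\infty=1$, and use $a=1-\varphi(1)-\sum_r(\delta_r-1)$. The result is

$$a=1-2t/g+O(\lambda^2/g).\tag{16}$$

For $N\ge3$ we have $g=2t(1-\Delta)+O(\lambda^2)$. For $N=2$, Appendix B gives $g=\frac{20}{27}\lambda^2+O(\lambda^3)$. This proves Eq. (7).

## IV. Critical states as weakly excited Fermi seas

From now on $\lambda$ is fixed and $\kappa\to0$. Constants hidden in $\lesssim$ may depend on $\lambda$.

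We average states over rotations about the field and introduce Jordan–Wigner fermions $f_x$. Then $H_\pm=T+V_\pm$, where $T$ is the free Hamiltonian with dispersion $\varepsilon$ and the terms of $V_\pm$ have order two. Represent a translation-invariant state $\omega$ by a vector $\Psi$. Let $n(k)$ be its momentum distribution, and let $n_F(k)$ be that of the Fermi sea $|k|<\kappa$. Then

$$\omega(T-\mu n)=\Omega_0+\mathcal E,\qquad\mathcal E=\int\frac{dk}{2\pi}|\varepsilon-\mu|\,|n-n_F|,\qquad\Omega_0=-\frac{\kappa^3}{3\pi m}+O(\kappa^5).\tag{17}$$

**An exact identity.** As in the theory of dilute Fermi gases [14], we reserve the low-momentum kinetic energy for the Fermi sea and use the rest for scattering. Split $f=f^<+f^>$ sharply at $|k|=\Lambda\kappa$, with $\Lambda\ge2$ fixed. Let $T_<$ and $T_>$ be the corresponding parts of $\omega(T)$.

Include the terms $cW_x$ among the $H_B$ of Eq. (13). Diagonalizing the one-particle block of $H_B$ gives

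$$H_B=\sum_jA_j^\dagger P^0_BA_j+H'_B,\qquad A_j=\sum_{y\in B}\alpha_j(y)f_y,\qquad\sum_y\alpha_j(y)=0.$$

Here $P^0_B$ projects on the empty state of $B$, and $H_B'\ge0$ is the part with at least two particles. Each $A_j$ is a combination of the differences $\nabla f_y=f_{y+1}-f_y$, and $T=\sum_{B,j}A_j^\dagger A_j$.

Translation invariance gives $\langle A_j^<\Psi,A_j^>\Psi\rangle=0$. Expanding a square therefore yields

$$\omega(H_\pm)=T_<+\sum_B{}'\Big\{\omega(H_B')+\sum_j\Big[\|(P^0_BA_j-A_j^<)\Psi\|^2-2\,{\rm Re}\langle A_j^<\Psi,(1-P_B^0)A_j\Psi\rangle\Big]\Big\}.\tag{18}$$

The primed sum runs over terms whose interval starts at the origin.

**A first bound.** Put $p=\nabla f_0^<\,f_0^<$. We have

$$\|\nabla^jf^<\|\lesssim\kappa^{j+1/2},\qquad \|\nabla f^>\Psi\|\lesssim T_>^{1/2},\qquad \|f^>\Psi\|\lesssim T_>^{1/2}/\kappa.$$

Together with $f_yf_x=-f_x(f_y-f_x)$, these give

$$\|f_yf_x\Psi\|\lesssim|y-x|\,(\kappa^2+T_>^{1/2}),\tag{19}$$

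$$\|(f_y\nabla f_x^<+p)\Psi\|\lesssim(|x|+|y|)\kappa^3+\kappa^{1/2}T_>^{1/2}.\tag{20}$$

Since $1-P^0_B\le\sum_{y\in B}n_y$, the cross terms in Eq. (18) sum to at most

$$C(\kappa^2+\kappa^{1/2}T_>^{1/2})(\kappa^2+T_>^{1/2})$$

in absolute value. All other terms in the braces are nonnegative.

For the term $cW_0$ we have $\|(1-P_B^0)\nabla f_0\Psi\|^2=2\omega(n_0n_1)$. Its nonnegative contributions alone are therefore at least $\frac c4\|\nabla f_0^>\Psi\|^2\ge c_1T_>$, with $c_1$ independent of $\Lambda$. Finally, the chemical-potential term of the high modes is at most $CT_>/\Lambda^2$. For large $\Lambda$ and small $\kappa$ we conclude that every $\omega$ obeys

$$\omega(H_\pm-\mu n)\ge\Omega_0+c_2\mathcal E-C\kappa^4,\qquad c_2>0.\tag{21}$$

By Eq. (19), the Fermi sea has energy at most $\Omega_0+C\kappa^4$. Equations (11) and (21) now show that the state $\omega$ obtained from any ground state of Eq. (1) satisfies

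$$\rho_d+\mathcal E+T_>\lesssim\kappa^4,\qquad\nu\equiv\int\frac{dk}{2\pi}|n-n_F|\lesssim\kappa^{3/2}.\tag{22}$$

The last bound follows from $|\varepsilon-\mu|\gtrsim\kappa\,\big||k|-\kappa\big|$ and $|n-n_F|\le1$, which give $\mathcal E\gtrsim\kappa\nu^2$.

**The sharp lower bound.** Normal-order $p^\dagger p$ with respect to the Fermi sea. Each nonconstant term has expectation $O(\kappa^4\sqrt{\nu/\kappa})$. Hence

$$\zeta^2\equiv\|p\Psi\|^2=\frac{\kappa^4}{3\pi^2}\,(1+o(1)).\tag{23}$$

The unit vector $\xi=p\Psi/\zeta$ is *locally empty*, because $\|f_y\xi\|\le\|p\|\,\|f_y\Psi\|/\zeta\lesssim\kappa^{1/2}$. Any fixed finite family of the vectors $f_z^\dagger\xi$ is thus asymptotically orthonormal.

By Eq. (19), every sequence $\kappa\to0$ has a subsequence on which

$$\zeta^{-1}\langle\xi,f_yf_x\Psi\rangle\to\varphi(y-x)\quad\text{for all }x,y,\qquad|\varphi(r)|\lesssim|r|.$$

The limit depends only on $y-x$, since translating $p$ by one site changes it by $O(\kappa^3)$. We do not assume that this $\varphi$ solves the scattering equation. Put $\chi=\varphi-\varphi_0$. We bound the three terms in the braces of Eq. (18) in turn.

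*The square.* Write

$$(P^0_BA_j-A^<_j)\Psi=A_j^>\Psi-(1-P^0_B)A_j\Psi.$$

Both vectors on the right have norm $O(\zeta)$. By Eq. (20), the overlap of their difference with $f_z^\dagger\xi$, divided by $\zeta$, tends to $(\alpha_j*\chi)(z)$ for $z\notin B$. For $z\in B$ it tends to $-(\alpha_j*\varphi_0)(z)$. Bessel's inequality gives

$$\liminf\zeta^{-2}\|(P^0_BA_j-A^<_j)\Psi\|^2\ge\sum_{z\notin B}|\alpha_j*\chi|^2+\sum_{z\in B}|\alpha_j*\varphi_0|^2.$$

*The cross term.* Use $1-P_B^0=\sum_{z\in B}f_z^\dagger\prod_{y\in B,\,y<z}(1-n_y)f_z$ and Eq. (20). They give

$$(1-P^0_B)A_j^<\Psi=\zeta\sum_{z\in B}(\alpha_j*\varphi_0)(z)\,f_z^\dagger\xi+o(\zeta).$$

The cross term divided by $\zeta^2$ therefore tends to $-2\,{\rm Re}\sum_{z\in B}\overline{(\alpha_j*\varphi_0)}\,(\alpha_j*\varphi)$.

*The term $H'_B$.* Drop its nonnegative blocks with three or more particles, and project the vectors $P_B^0f_yf_x\Psi$ on $\xi$. This gives $\liminf\zeta^{-2}\omega(H_B')\ge\langle\varphi,H_B'\varphi\rangle$, where $\varphi(y-x)$ is viewed as a pair wave function on $B$.

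The three bounds add up to

$$\sum_j\sum_{z\in\mathbb Z}|\alpha_j*\chi|^2+\Big\langle\varphi,\Big(H_B-\sum_jA_j^\dagger A_j\Big)\varphi\Big\rangle.$$

The sum of this expression over $B$ is exactly $\mathcal F(\chi)$, which is at least $a/m$ by Eq. (15). We may take the limit inside the sum, by Fatou's lemma for the nonnegative terms and dominated convergence for the cross terms.

The low modes contribute at least $\Omega_0$. The chemical-potential term of the high modes is at most $C\kappa^4/\Lambda^2$, with $C$ independent of $\Lambda$. Letting $\Lambda\to\infty$ after $\kappa\to0$, we obtain

$$\Omega\ge\Omega_0+\frac{a\kappa^4}{3\pi^2m}-o(\kappa^4).\tag{24}$$

**The matching upper bound.** In the Fermi sea, $f_yf_x\Psi=(y-x)p\Psi+O(\kappa^3)$ and $\xi$ is locally empty. A number-conserving local operator $X$ of order two therefore has expectation $\zeta^2[\langle\varphi_0,X\varphi_0\rangle+o(1)]$. By Eq. (19), this formula may be summed over the terms of a local sum.

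Fix a finitely supported $\chi$ and cut the chain into cells of $L$ sites. For $x<y$ in one cell, with coordinates measured from its left end, put

$$\chi_L(x,y)=\chi(y-x)+\eta\,b(x/L,y/L).$$

Here $b\ge0$ is a fixed smooth bump inside the triangle $0<u<v<1$. For pairs in different cells put $\chi_L=0$.

The first term changes the squared norm of $\varphi_0$ in a cell by $O(L)$, and the second by an amount of order $\eta L^3$. A real $\eta=O(L^{-2})$ therefore restores the norm. There is then a unitary on the two-particle sector of each cell that maps $\varphi_0$ to $\varphi_0+\chi_L$. Extend it by the identity on the other sectors, and let $U_L$ be the product over all cells.

The operator $U_L^\dagger H_+U_L-T$ is a periodic sum of terms of order two. Since $T$ annihilates linear functions, its expectation in the pair function $\varphi_0$ is, per site,

$$\langle\chi_L,T\chi_L\rangle+\langle\varphi_0+\chi_L,V_+(\varphi_0+\chi_L)\rangle=\mathcal F(\chi)+O(1/L).$$

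Use $U_L$ applied to the Fermi sea, averaged over translations, as a trial state. Let $\kappa\to0$, then $L\to\infty$, and finally minimize over $\chi$. The result matches Eq. (24), which proves Eq. (4).

The function $\Omega(h)$ is concave, with slope $S-M$. Taking difference quotients in Eq. (4) gives $M=S+2\kappa/\pi+o(\kappa^{3/2})$, so the transition is continuous.

## V. Algebraic nematic order close to critical fields

**Reduction to pseudo-spins.** The dressed operator $U^\dagger q_0U$ is a rapidly convergent sum of operators $\tilde q_B$ on intervals around the origin. Each of them raises $S^z$ by two. In $\langle q_xq_0^\dagger\rangle$, intervals longer than $|x|/3$ contribute $O(|x|^{-n})$. The remaining intervals around $0$ and around $x$ are disjoint.

Let $\Pi_B$ project on the defect-free states of $B$ with at most one magnon. By Eqs. (19) and (22), $1-\Pi_B$ has probability $O(|B|^4\kappa^4)$ in the dressed ground state. We may thus replace each $\tilde q_B$ by $\Pi_B\tilde q_B\Pi_B$, at a total cost $O(\kappa^2)$.

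The projected operator can only turn the empty state into a one-magnon state. It therefore equals $\Pi_B\sum_yz_B(y)\sigma_y^+\,\Pi_B$ for some amplitudes $z_B(y)$. We remove the projectors again at the same cost.

Equation (22) also gives $\|\sigma_y^-\Psi\|\lesssim\kappa^{1/2}$ and $\|(\sigma^-_{y+1}-\sigma_y^-)\Psi\|\lesssim\kappa^{3/2}$. Moving each $\sigma^\pm$ to the site $0$ or $x$ thus costs a further $O(\kappa^2)$. Therefore

$$\langle q_xq_0^\dagger\rangle=Z\,\omega(\sigma_x^+\sigma_0^-)+O(\kappa^2)+O(|x|^{-n}),\qquad Z=\Big|\sum_{B,y}z_B(y)\Big|^2.\tag{25}$$

The constant $Z$ is the exact weight of the zero-momentum magnon in $q$. At $\lambda=0$ it equals $\tau$.

**Comparison with the Fermi sea.** For $x>0$,

$$\sigma_x^+\sigma_0^-=f_x^\dagger e^{i\pi\mathcal N}f_0,\qquad\mathcal N=\sum_{0<z<x}n_z.$$

Split $f=f^{\rm in}+f^{\rm out}$ at $|k|=\kappa$, and put $b_y=f_y^{\rm out}+f_y^{{\rm in}\,\dagger}$. The $b_y$ are canonical fermions. Their vacuum is the Fermi sea $\omega_F$, and $\omega(b_y^\dagger b_y)=\nu$. With $K(y)=\sin(\kappa y)/\pi y$,

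$$f_z^{\rm in}=\sum_yK(z-y)b_y^\dagger,\qquad f_z=b_z+\sum_yK(z-y)(b_y^\dagger-b_y).\tag{26}$$

Let $\bar x=\max(x,1/\kappa)$. We may assume $\bar x\le\frac14\kappa^{-3/2}$. For larger $x$, Eq. (5) already follows from Eq. (25), since $|\omega(\sigma_x^+\sigma_0^-)|\lesssim\kappa$ and $|G|\le1$.

First replace the two end operators by $f^{\rm in}$, at a cost $O(\sqrt{\kappa\nu})$. Each now has norm $\sqrt{\kappa/\pi}$. Next truncate the sums in Eq. (26) to $|y|\le\ell$, with $\ell\ge2\bar x$. Each end operator changes by $O(\ell^{-1/2})$.

For the string we use

$$K(z-y)=-\frac1\pi\,{\rm Im}\big(e^{i\kappa z}e^{-i\kappa y}\big)\sum_{j\ge0}\frac{z^j}{y^{j+1}},\qquad 0\le z\le x,\quad|y|>\ell.$$

The discarded part of $f_z$ thus has the form $\sum_iu_i(z)\beta_i$, with operators $\|\beta_i\|\le1$ and

$$\sum_i\|u_i\|_{\ell^2[0,x]}\lesssim(\bar x/\ell)^{1/2}.$$

Since $\|\sum_zu(z)f_z^\dagger\|=\|u\|_2$, the truncation changes $\mathcal N$ by $O((\bar x/\ell)^{1/2})$ in norm. The same bound holds for $e^{i\pi\mathcal N}$.

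The truncated observable has norm $O(\kappa)$ and involves only the $b_y$ with $|y|\le\ell$. In the state $\omega$, these modes are all empty with probability at least $1-(2\ell+1)\nu$. On them, $\omega$ and $\omega_F$ therefore differ by $O(\sqrt{\ell\nu})$ in trace norm. Collecting the errors,

$$|(\omega-\omega_F)(\sigma_x^+\sigma_0^-)|\lesssim\kappa\big[(\nu/\kappa)^{1/2}+(\bar x/\ell)^{1/2}+(\ell\nu)^{1/2}\big]\lesssim\kappa^{9/8}(\kappa\bar x)^{1/4}.\tag{27}$$

In the last step we used Eq. (22) and chose $\ell=\bar x^{1/2}\kappa^{-3/4}$.

**The continuum limit.** Let $e_z(k)=e^{ikz}/\sqrt{2\pi}$, as a vector in $L^2[-\kappa,\kappa]$. Wick's theorem gives

$$\omega_F(\sigma_x^+\sigma_0^-)=\det(1-2R+|e_x\rangle\langle e_0|)-\det(1-2R),\qquad R=\sum_{0<z<x}|e_z\rangle\langle e_z|.$$

The same formula with $R_c=\int_0^x|e_z\rangle\langle e_z|\,dz$ is Lenard's expression for $(\kappa/\pi)G(\kappa x)$ [10]. Since $\|e_z\|\lesssim\kappa^{1/2}$ and $\|\partial_ze_z\|\lesssim\kappa^{3/2}$, we have $\|R-R_c\|_1\lesssim\kappa(1+\kappa x)$.

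The difference of determinants is a cofactor. It is a matrix element of an exterior power of the contraction $1-2R$, between vectors of norm $\sqrt{\kappa/\pi}$. Exterior powers of contractions are 1-Lipschitz with respect to the trace norm, independently of the dimension. The lattice and continuum expressions therefore differ by $O(\kappa^2(1+\kappa x))$, which is smaller than the bound (27). This proves Eq. (5).

## VI. Conclusions and Discussions

We have derived the critical energy and the nematic scaling function of the untruncated Mott Hamiltonian. They depend on the microscopic model only through $h_c$, $m$, $a$ and $Z$, all of which are determined by states with at most two magnons.

Equation (4) is the integrated form of

$$M-S\simeq\frac{2\kappa}{\pi}-\frac{8a\kappa^2}{3\pi^2},$$

the law predicted in Ref. [6]. In the XXZ variables of Ref. [2], where $\Delta=1+\beta$, the second term is $8(1+\beta)(h_z-h_c)/(3\pi^2|\beta|)$. This differs by a factor $4(1+\beta)$ from the coefficient given there. It vanishes at the free-fermion point $\beta=-1$, as it must.

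For two atoms per site, Ref. [1] found $\beta=0$ and lifted the degeneracy with corrections of order $E_s/E_c$, where $E_c$ is the charge gap. Those corrections lie outside Eq. (1). We have shown that Eq. (1) lifts the degeneracy by itself. It does so through two- and three-magnon repulsions of comparable size, so the curve (8) is not the straight line of a weakly anisotropic XXZ chain.

Our results have three limits. The coupling $\lambda$ must be small, although it is held fixed at the transition. The second term of $M$ is proved only after integration over the field. The power law (6) is proved over a diverging number of magnon spacings, but not for $|x|\to\infty$ at fixed field. In that limit the exponent is expected to shift by an amount of order $a\kappa$ [7].

## Appendix A: Matrix elements in the pseudo-spin subspace

Let $D=\psi_0^2-2\psi_+\psi_-$ and $j=(N-S)/2$. The state $|S,S\rangle$ is proportional to $\psi_+^{\dagger S}D^{\dagger j}|0\rangle$, whose squared norm is

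$$S!\,2^jj!\,\frac{(2S+2j+1)!!}{(2S+1)!!}.$$

From $\psi_-D^{\dagger j}|0\rangle=-2j\,\psi_+^\dagger D^{\dagger(j-1)}|0\rangle$ we obtain $|\langle{\uparrow}|q|{\downarrow}\rangle|^2=\tau$. The same identity gives the mean occupations of the three Zeeman states in $|S,S\rangle$:

$$N_0=\frac{N-S}{2S+3},\qquad N_\pm=\frac{N-N_0\pm S}{2}.$$

Under $S\to S+2$ they change by

$$\delta N_0=-\frac{2(2N+3)}{(2S+3)(2S+7)},\qquad\delta N_\pm=-\frac{\delta N_0}{2}\pm1.$$

Up to a constant and terms linear in $n$, one bond of $PH_1P$ is

$$-\tau(\sigma_x^+\sigma_{x+1}^-+{\rm h.c.})-\sum_{i=0,\pm}(\delta N_i)^2\,n_xn_{x+1}.$$

Since $\sum_i(\delta N_i)^2=2\tau\Delta$, this gives Eq. (12). For $S=0$ it reproduces the values $\beta=0$, $-351/686$ and $-39/49$ found in Ref. [1] for $N=2$, $4$ and $\infty$.

Because $4(N-S)(N+S+3)=(2N+3)^2-(2S+3)^2$, the quantity $\Delta$ decreases with $N$ at fixed $S$. Its largest value, at $N=S+2$, is

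$$\frac{2(N^2-N+1)}{N(N-1)(2N-1)}.$$

This equals $1$ for $N=2$ and is less than $1$ for $N\ge3$.

## Appendix B: Two atoms per site

Let $|s\rangle$ be the singlet and $|i\rangle$, $-2\le i\le2$, the quintet. The bond operator $X=Q_{\alpha\beta}(x)Q_{\beta\alpha}(x+1)$ acts as

$$X|s,s\rangle=\tfrac43\sum_i(-1)^i|i,-i\rangle,\qquad X|2,2\rangle=\tfrac83|2,2\rangle,$$

$$X|s,2\rangle=\tfrac43|2,s\rangle-\tfrac{2\sqrt2}{3}\big(|0,2\rangle+|2,0\rangle\big)+\tfrac2{\sqrt3}|1,1\rangle.$$

A defect $|i\rangle$ costs $6-3i$. Acting on the uniform product state of magnon density $\rho$, the exchange creates the following defects.

| Defects | Squared amplitude per site | Energy |
|---|---|---|
| $(1,-1)$, $(-1,1)$ or $(0,0)$ | $\frac{16}3(1-\rho)^2$ | 12 |
| $(1,1)$ | $\frac{16}3\rho(1-\rho)$ | 6 |
| a single $-2$ | $\frac{32}9(1-\rho)^2(1+\rho)$ | 12 |
| a single $0$ | $\frac{64}9\rho(1-\rho)(1+\rho)$ | 6 |

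The factors $1+\rho$ come from interference between the two bonds next to a single defect. The second-order term of Eq. (10) thus has expectation $\lambda^2e_2(\rho)$, where

$$e_2(\rho)=-\tfrac4{27}(1-\rho^2)(5+6\rho)=\tfrac1{27}\big(-20-24\rho+20\rho^2+24\rho^3\big).\tag{28}$$

Hence $h_c=3-\frac43\lambda-\frac49\lambda^2+O(\lambda^3)$ and $g=\frac{20}{27}\lambda^2+O(\lambda^3)$.

**Proof of Eq. (13).** The second-order term acts on three consecutive sites. By Appendix C, $H_{\rm int}=\lambda^2\sum_xI_x+O(\lambda^3)$, where $I_x$ has order two and acts on $\{x-1,x,x+1\}$.

Let $w_2$ and $w_3$ be its expectations in the symmetric two- and three-magnon states. Equation (28) gives

$$3\rho^2(1-\rho)w_2+\rho^3w_3=\tfrac1{27}(20\rho^2+24\rho^3).$$

So $w_2=20/81$ and $w_3=44/27$, and both are positive. The two swap terms have a gap above the symmetric states. For small $\lambda$, therefore,

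$$\tfrac t4(s_{x-1,x}+s_{x,x+1})+\lambda^2I_x\ge c\lambda^2(W_{x-1}+W_x),$$

with $c>0$ independent of $\lambda$.

Summed over $x$, this uses half of $t\sum_xs_{x,x+1}$. The other half absorbs the $O(\lambda^2)$ swap terms. The right side absorbs all $O(\lambda^3)$ terms, as in Sec. III. This proves Eq. (13).

**Proof of Eq. (8).** At $h=3-\frac43\lambda+\lambda^2\theta$, both bounding chains equal $t\sum_xs_{x,x+1}+O(\lambda^2)$. Their ground states therefore have $\omega(s_{01})=O(\lambda)$.

In any limit state as $\lambda\to0$, every swap has the value one. By the quantum de Finetti theorem, such a state is a mixture of pure product states with identical factors [15]. These product states are also admissible trial states. Hence

$$\lambda^{-2}\Omega\to\min_{0\le\rho\le1}\big[e_2(\rho)-e_2(0)-2\theta\rho\big].$$

Since $e_2$ is strictly convex, the limit is differentiable in $\theta$. Concavity then gives $M\to2\rho$, where $\theta=\frac4{27}(9\rho^2+5\rho-3)$. Solving for $\rho$ yields Eq. (8).

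## Appendix C: Regrouping of local terms

Suppose that a local sum $X$ annihilates all defect-free configurations with fewer than $j\le3$ magnons, and that its terms already have order $i<j$.

Let $C'$ be a defect-free configuration on $B$ with exactly $i$ magnons, and let $C$ be any configuration on $B$. Let $I$ be the smallest interval containing the nonempty sites of both. Subtract from $X_B$ the operator

$$\sum_{C,C'}\langle C|X_B|C'\rangle\,|C\rangle\langle C'|_I,$$

in which each term acts as the identity outside its $I$. What remains has order $i+1$.

For fixed $C'$ and $I$, the sum over $C$ has norm at most $\|X_B\|$. There are polynomially many such pairs, so norms grow by at most a power of $|B|$.

Summed over $B$, the coefficient of $|C\rangle\langle C'|_I$ is $\langle C|X|C'\rangle=0$. Indeed, a term of order $i$ contributes to this matrix element only if $B\supset I$. The subtracted operators therefore cancel, and induction on $i$ proves the claim.

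The procedure does not enlarge supports. It preserves the property $P_BX_B=0$. On the defect-free chain it also maps Hermitian number-conserving terms to terms of the same kind.
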